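\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\RR}{\mathbb R}
\newcommand{\hP}{\widehat{\mathbb P}}\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathrm f}\newcommand{\wi}{\mathrm w}\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{Default Cascades on Sparse Graphs beyond the Percolation Regime}
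\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Guo and Yan proved well-posedness and local convergence for particles that interact through
hitting times on a sparse graph, assuming that the fragile vertices do not percolate. We replace
this assumption by a necessary and sufficient condition for local convergence: the solutions
with free and wired boundary conditions must agree. On all graphs of bounded in-degree, we
verify this condition and prove well-posedness under a weak feedback bound whose constant is
optimal for convergence. On the directed configuration model, driven by L\'evy noise with a
Brownian part, we show that no bound on the interaction is needed. If the initial capital is
non-critical or has a regular density, the limit equation has a unique physical solution and the
empirical measures converge to it for all time, including through cascades that remove a
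positive fraction of the network at once. Examples show that neither the random graph model nor
a condition at time zero can be dispensed with.
\end{abstract}

\section{Introduction}

A model of financial contagion is needed most when contagion is strong, so that one failure can
bring down a sizeable part of the system. This is also the regime in which it is least clear
that a large network is described by its local limit. We study this question for the model of
Guo and Yan \cite{GY}. On a locally finite directed graph $G=(V,E)$ it reads
\begin{equation}\label{eq:model}
X_v(t)=x_v+Z_v(t)-\sum_{u\in N^-(v)}c_{uv}\one_{\{u\in D_t\}},\qquad
D_t=\Big\{v\in V:\inf_{s\in[0,t]}X_v(s)\le0\Big\}.
\end{equation}
Bank $v$ has initial capital $x_v\ge0$ and c\`adl\`ag noise $Z_v$. It loses $c_{uv}\ge0$ when its
in-neighbor $u\in N^-(v)$ defaults. We call $\omega=(G,c,x,Z)$ a \emph{configuration}.

A solution is \emph{physical} if $D$ is right-continuous and $D_t=\bigcup_N D_t^{(N)}$ for all
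$t$, where $D_t^{(-1)}=D_{t-}$ and
\[
D_t^{(N+1)}=D_t^{(N)}\cup\Big\{v:\ x_v+Z_v(t)\le\sum_{u\in N^-(v)}c_{uv}\one_{\{u\in D_t^{(N)}\}}\Big\}.
\]
A vertex is \emph{fragile} at time $t$ if $x_v+Z_v(t-)\ge0$ and $x_v+Z_v(t)\le\sum_uc_{uv}$. A
configuration is \emph{$\delta$-robust} if, almost surely, for every $t$ the vertices that are
fragile at some time in $[t,t+\delta]$ form only finite weakly connected components. Under
$\delta$-robustness, \cite[Theorems 1.10--1.12]{GY} give a unique physical solution, its
continuity under local convergence, and convergence of empirical measures. This hypothesis
becomes restrictive as the degrees grow.

\begin{example}\label{ex:intro}
Let $\mathbb T_{k,k}$ be the tree in which each vertex has $k$ in-neighbors and $k$
out-neighbors. Take $c_{uv}=\alpha/k$ and $x_v$ i.i.d.\ uniform on $[0,1]$. A vertex is fragile
at time $0$ with probability $\alpha\wedge1$, so $\delta$-robustness forces $\alpha\le1/(2k-1)$.
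For Brownian noise, Theorem \ref{thm:weak} below covers every $\alpha<1$ and every
approximating sequence. Theorem \ref{thm:cm} covers every $\alpha$ along random regular
digraphs, for instance when the capitals are exponential instead of uniform.
\end{example}

We keep the standing hypothesis of \cite{GY} throughout.

\begin{assumption}\label{ass}
No $Z_v$ has upward jumps. At every stopping time $\sigma$ of the right-continuous filtration
generated by $(G,c,x)$ and the noises, each $Z_v$ \emph{crosses downward}: almost surely on
$\{\sigma<\infty\}$, $\inf_{[\sigma,\sigma+h]}Z_v<Z_v(\sigma)$ for all $h>0$.
\end{assumption}

For a finite set $K\subset V$, run the physical dynamics in $K$ in two ways: with no bank
outside $K$ ever defaulting, and with all of them defaulting at time $0$. As $K\uparrow V$, the
default times converge monotonically to limits $\tau^\fr$ and $\tau^\wi\le\tau^\fr$. We call
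these the \emph{free} and \emph{wired} solutions (Proposition \ref{prop:fw}). The free solution
$(X^\fr,D^\fr)$ is the right-continuous version of the minimal solution of \cite{GY}.

\begin{theorem}[Exact Criterion for Local Convergence]\label{thm:exact}
For a random configuration $\omega$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\tau^\wi=\tau^\fr$ almost surely.
\item Whenever $\omega_n\to\omega$ locally in law and $(X^n,D^n)$ is a physical solution or the
free solution for $\omega_n$, we have $\cL(G_n,X^n,D^n)\to\cL(G,X^\fr,D^\fr)$.
\item Statement (ii) holds for sequences of finite graphs.
\end{enumerate}
If they hold, any physical solution for $\omega$ equals the free one. Moreover, if finite
configurations then converge to $\omega$ in probability in the local weak sense, their physical
solutions converge in the same sense to $(G,X^\fr,D^\fr)$. Every configuration that is
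$\delta$-robust for some $\delta>0$ satisfies (i).
\end{theorem}

\begin{theorem}[Well-Posedness under Weak Feedback]\label{thm:weak}
Suppose that, given $(G,c)$, all the $x_v$ and $Z_v$ are independent, the $Z_v$ are copies of
one L\'evy process, and each $x_v$ has a density bounded by $M$. Suppose that the in-degrees are
bounded and
\begin{equation}\label{eq:weak}
M\sup_{v}\sum_{u\in N^-(v)}c_{uv}<1 .
\end{equation}
Then \eqref{eq:model} has a unique physical solution, it is the minimal solution, and
$\tau^\wi=\tau^\fr$. The last conclusion fails if $1$ is replaced by any larger constant.
\end{theorem}

For stronger interaction, two graph sequences with the same local limit can behave differently
(Example \ref{ex:layers}), so the sequence has to be specified. We take the standard random
model of a sparse interbank network, the \emph{directed configuration model}.

A \emph{type} $\xi=(d^+,d^-,c_1,\dots,c_{d^-},x)$ lists a number of out-stubs, a number of
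in-stubs, an exposure for each in-stub, and a capital. For each $n$, take $n$ banks whose
(possibly random) types satisfy $\sum_vd_v^+=\sum_vd_v^-=m_n$. Match out-stubs to in-stubs
uniformly at random, delete loops, and merge parallel edges by adding their exposures. The
noises are independent of all this. They are i.i.d.\ copies of a L\'evy process $Z$ with no
upward jumps and a \emph{non-zero Brownian part}. We say that the sequence has \emph{type law}
$\PP$ if, in probability, the empirical law of the types converges weakly to $\PP$ and
\[
m_n/n\to\lambda:=\EE d^+=\EE d^-\in(0,\infty).
\]

Let $\xi\sim\PP$, $Z$, and uniform variables $U_1,U_2,\dots$ on $(0,1)$ be independent. Write
$\hE[\,\cdot\,]=\EE[d^+\,\cdot\,]/\lambda$, and $\hP$ for the corresponding probability. Let
$\cH$ be the set of non-decreasing right-continuous functions $H:[0,\infty)\to[0,1]$, and put
\[
J(z)=\sum_{i\le d^-}c_i\one_{\{U_i\le z\}},\qquad
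\tau[H]=\inf\{t\ge0:x+Z(t)\le J(H(t))\}.
\]
The limit equation for the default time distribution of a typical debtor is
\begin{equation}\label{eq:MV}
F=\Psi[F],\quad F\in\cH,\qquad\text{where}\quad\Psi[H](t)=\hP(\tau[H]\le t).
\end{equation}

\begin{definition}\label{def:phys}
A solution $F$ of \eqref{eq:MV} is \emph{physical} if, for all $t\ge0$ and $z\in[0,1]$,
\[
\hP\big(\tau[F]<t\ \text{ or }\ x+Z(t)\le J(z)\big)<z\quad\Longrightarrow\quad F(t)\le z .
\]
\end{definition}

Thus $F$ never jumps past a level at which the cascade dies out. This adapts the jump condition
of \cite{DIRT}. At $t=0$ the probability above is $g(z):=\hP(x\le J(z))$, and $g$ is $C^1$ when
$\EE[d^+d^-]<\infty$.

\begin{theorem}[Well-Posedness at Any Interaction Strength]\label{thm:unique}
Equation \eqref{eq:MV} has a minimal solution $F$, and $F$ is physical. It is the only physical
solution under each of the following conditions.
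\begin{enumerate}[label=(\alph*)]
\item \emph{(Regular start.)} Given $(d^+,d^-,c)$, the capital $x$ has a density $f$ such that
$\hE\|f\|_{W^{2,1}(0,\infty)}<\infty$, and $\liminf_{y\downarrow0}f(y)/y>0$ with positive
$\hP$-probability.
\item \emph{(Non-critical start.)} $\EE[d^+d^-]<\infty$ and $g'(z_*)<1$, where $z_*$ is the
smallest fixed point of $g$ at which $g'\le1$. If $g(0)=0$ and $g'(0)>1$, we also require
$\hP(x=c_i\text{ for some }i)=0$.
\item \emph{(Short-time uniqueness.)} $\EE[d^+d^-]<\infty$, and each physical solution agrees
with $F$ on some neighborhood of $t=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence of Empirical Measures]\label{thm:cm}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:MV} has only one physical solution.
\item For every sequence of configuration models with type law $\PP$, the physical solutions
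$(G_n,X^n,D^n)$ converge in probability in the local weak sense to the free solution on the
limiting Galton--Watson tree.
\end{enumerate}
In particular, under any of (a)--(c), $\frac1n\sum_v\delta_{\tau_v^n}$ converges in probability
to the law of $\tau[F]$ under $\PP$.
\end{theorem}

Condition (a) holds for exponential or folded normal capital that is independent of the rest of
the type. It then allows arbitrary exposures and any degree law with finite mean. Condition (b)
allows atoms. It holds in particular if $x>0$ and $\hE\,\#\{i:c_i\ge x\}<1$, which is the
resilience condition of \cite{ACM}, imposed at time $0$ only. Such a network can collapse later,
in which case the limit need not be physical in the sense of \cite{GY} (Example \ref{ex:jump}).
Some condition at time $0$ is necessary (Example \ref{ex:critical}).

The main difficulty lies in Theorem \ref{thm:unique}. Near a collapse $\Psi$ is not a
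contraction, and we have no information on the regularity of $F$. We therefore build barriers
from $F$ itself, by skipping finitely many short time intervals. Skipping an interval of length
$\Delta$ removes spontaneous defaults of total mass at least of order $\Delta$. It also perturbs
the surviving banks, but a one-sided commutation inequality bounds the adverse part of this
effect by $O(\Delta)$. Moreover, the adverse part is felt only by banks that suffer a further
loss. Until the next skip these banks are few, so the gain prevails. The result is a strict
supersolution arbitrarily close to $F$.

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:exact} is proved in Sections
\ref{sec:fw}--\ref{sec:conv}, Theorem \ref{thm:weak} in Section \ref{sec:weak}, Theorem
\ref{thm:unique} in Sections \ref{sec:limit}--\ref{sec:skip}, and Theorem \ref{thm:cm} in
Section \ref{sec:cm}. Section \ref{sec:ex} contains the examples, and Appendix \ref{app} the
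estimates on L\'evy processes.

\subsection{Related literature}

The closest work is \cite{GY}, which extends the local convergence theory of \cite{LRW} to
interaction through hitting times. For $\delta$-robust regular trees it also identifies the
default time distribution as a minimal fixed point, as in \eqref{eq:MV}. We know of no earlier
result on local convergence for \eqref{eq:model} without robustness. Static cascades on the
configuration model are treated in \cite{ACM}. Risk processes on sparse networks, with losses
arriving through a Poisson mechanism, are treated in \cite{ACMS}. Our exploration of the graph
by uniform labels follows \cite{JL,ACM}. Comparing free and wired boundary conditions is
classical for monotone models \cite{Gr}, and the recursion along self-avoiding paths in Section
\ref{sec:weak} is in the spirit of \cite{We}.

In the mean-field model, $J(z)$ is replaced by $\alpha z$ and \eqref{eq:MV} becomes the
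supercooled Stefan problem. There, \eqref{eq:weak} is the weak feedback condition of Ledger and
S{\o}jmark \cite{LS}, and Lemma \ref{lem:infl} starts from their comparison of running maxima.
Cuchiero, Rigger and Svaluto-Ferro \cite{CRS} proved that the minimal solution is physical and
reduced propagation of chaos to its stability under perturbation. Uniqueness through blow-ups
was proved by Delarue, Nadtochiy and Shkolnikov \cite{DNS}; see \cite{QS} for recent work on
stability. Mu\~noz \cite{Mu} proved that short-time uniqueness implies global uniqueness.
Theorem \ref{thm:unique}(c) is the sparse counterpart of his theorem. His proof also uses a
one-sided bound on the time derivative and a non-degeneracy estimate, which correspond to our
\eqref{eq:delete} and Lemma \ref{lem:levy}(iii). He uses them to control oscillations of the
density and then applies \cite{DNS}, whereas we use them to construct barriers. Trapping
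solutions by removing an $\eps$-fraction of the initial mass, and the martingale argument in
Example \ref{ex:jump}, are adapted from \cite{HLS}.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Local convergence}

We use the conventions of \cite[Section 2]{GY}. Paths are defined on $[-1,\infty)$, with $Z_v=0$
and $D_t=\emptyset$ before time $0$, and carry the $M_1$ topology. Rooted marked graphs converge
\emph{locally} if balls of growing radius around the roots can be identified in such a way that
all weights and marks converge. We use these identifications without comment. Finite marked
graphs converge \emph{in probability in the local weak sense} if the empirical law of their
components, rooted at each vertex in turn, converges in probability to the law of the limit. We
write $B(v,r)$ for a ball in the undirected graph distance, $o$ for the root, and $\|\cdot\|$
for the total variation norm.

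\subsection{The default time map}

We encode a right-continuous $D$ by $\tau\in[0,\infty]^V$, where $D_t=\{v:\tau_v\le t\}$. Put
$Y_v=x_v+Z_v$ and
\[
\Phi_v(s)=\inf\Big\{t\ge0:\ Y_v(t)\le\sum_{u\in N^-(v)}c_{uv}\one_{\{s_u\le t\}}\Big\},
\qquad s\in[0,\infty]^V .
\]
The infimum is attained when it is finite. Since all jumps are downward, \eqref{eq:model} is
equivalent to $\tau=\Phi(\tau)$. For the same reason, $(\omega,\tau)\mapsto(G,X,D)$ is
continuous: addition is $M_1$-continuous at paths with no common jumps of opposite sign
\cite[Theorem 12.7.3]{Wh}. It therefore suffices to study default times.

The map $\Phi$ is non-decreasing. It is also \emph{causal}: $\Phi(s)\wedge t$ depends on $s$
only through $s\wedge t$.

\begin{lemma}\label{lem:semi}
$\Phi_v$ is lower semicontinuous in $(s,c,x_v,Z_v)$. It is continuous wherever
$\Phi_v(s)=\infty$ or $Z_v$ crosses downward at $\Phi_v(s)$.
\end{lemma}

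\begin{proof}
Let the data converge, and suppose that $t_n=\Phi^n_v(s^n)\to t<\infty$ along a subsequence.
Convergence in $M_1$ gives $\liminf Y_v^n(t_n)\ge Y_v(t-)\wedge Y_v(t)=Y_v(t)$
\cite[Appendix B]{GY}. Also $\limsup\one_{\{s^n_u\le t_n\}}\le\one_{\{s_u\le t\}}$. Hence
$\Phi_v(s)\le t$.

If $Z_v$ crosses downward at $t=\Phi_v(s)$, there are continuity points $t'>t$ of $Y_v$,
arbitrarily close to $t$, with $Y_v(t')<\sum_uc_{uv}\one_{\{s_u\le t\}}$. For each of them,
$\Phi_v^n(s^n)\le t'$ for all large $n$.
\end{proof}

We shall use that a non-decreasing lower semicontinuous map is continuous along increasing
sequences.

\section{Main Results and Proofs}

\subsection{Free and wired solutions}\label{sec:fw}

Fix a finite $K\subset V$ and boundary times $b\in[0,\infty]^{V\setminus K}$. We list the
defaults in $K$ chronologically, as in Dijkstra's algorithm. Let $s^0=\infty$ on $K$ and $s^0=b$
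off $K$. Given $s^{j-1}$, choose $v_j\in K\setminus\{v_1,\dots,v_{j-1}\}$ minimizing
$\Phi_v(s^{j-1})$, and call the minimum $t_j$. Obtain $s^j$ from $s^{j-1}$ by setting coordinate
$v_j$ to $t_j$. Put $\tau^{K,b}=s^{|K|}$.

\begin{lemma}\label{lem:finite}
\begin{enumerate}[label=(\roman*)]
\item $\tau^{K,b}=\Phi(\tau^{K,b})$ on $K$. If $\rho\le\Phi(\rho)$ on $K$ and $\rho\le b$ off
$K$, then $\rho\le\tau^{K,b}$.
\item $\tau^{K,b}$ is non-decreasing and causal in $b$, and lower semicontinuous in $(b,c,x,Z)$.
\item For $v\in K$, $\tau_v^{K,b}=\Phi_v(\tau^{K\setminus\{v\},b'})$, where $b'$ extends $b$ by
$b'_v=\infty$.
\item Every physical solution satisfies $\tau=\tau^{K,\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $s^j\wedge t_j=s^{j-1}\wedge t_j$, causality gives $t_{j+1}\ge t_j$. Hence
$\tau^{K,b}\wedge t_j=s^{j-1}\wedge t_j$, and causality gives $\Phi_{v_j}(\tau^{K,b})\ge t_j$.
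Monotonicity gives the reverse inequality. If $\rho\le s^{j-1}$, then
$\rho_{v_j}\le\Phi_{v_j}(s^{j-1})=t_j$, so $\rho\le s^j$. This proves the comparison.

(ii) Start from $s^0$ and apply $\Phi$ repeatedly to the coordinates in $K$. By induction the
$j$-th iterate lies between $\tau^{K,b}$ and $s^j$. So $\tau^{K,b}$ is the $|K|$-th iterate, and
it inherits the three properties from $\Phi$.

(iii) Let $\sigma=\tau^{K\setminus\{v\},b'}$ and $v=v_j$. By (i), $\sigma\ge\tau^{K,b}$. The
induction in (i), stopped after $j-1$ steps, gives $\sigma\le s^{j-1}$. Thus
$\Phi_v(\sigma)=t_j$.

(iv) By (i), $\tau\le\sigma:=\tau^{K,\tau}$. Suppose they differ. Order the defaults of $\tau$
first by time and then by the round $N$ of the cascade. Take a first $v\in K$ with
$\tau_v<\sigma_v$. The in-neighbors that precede $v$ suffice to make it default at $\tau_v$, and
$\sigma=\tau$ on them. So $\sigma_v=\Phi_v(\sigma)\le\tau_v$, a contradiction.
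\end{proof}

If $G$ is finite and $K=V$, induction on $j$ shows that this construction is physical. By (iv)
it is the only physical solution.

Let $\tau^{(0)}\equiv\infty$, $\tau^{(N+1)}=\Phi(\tau^{(N)})$ and
$\tau^\fr=\lim_N\tau^{(N)}$, a decreasing limit. The minimal solution of \cite{GY} is
$t\mapsto\bigcup_N\{v:\tau_v^{(N)}\le t\}$.

\begin{proposition}\label{prop:fw}
Almost surely, $\tau^\fr$ is the largest fixed point of $\Phi$. As $K\uparrow V$, we have
$\tau^{K,\infty}\downarrow\tau^\fr$, and $\tau^{K,0}$ increases to a fixed point
$\tau^\wi\le\tau^\fr$ that satisfies $\tau^\wi=\tau^{K,\tau^\wi}$ for every finite $K$. Every
physical solution lies between $\tau^\wi$ and $\tau^\fr$.
\end{proposition}

\begin{proof}
The times $\tau^{(N)}_v$, $\tau^\fr_v$ and $\Phi_v(\tau^\fr)$ are stopping times. So Lemma
\ref{lem:semi} gives $\tau^\fr=\Phi(\tau^\fr)$. Any $\rho$ with $\rho\le\Phi(\rho)$ lies below
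every $\tau^{(N)}$, hence below $\tau^\fr$. By Lemma \ref{lem:finite}(i), $\tau^{K,\infty}$
decreases in $K$ and dominates $\tau^\fr$. By induction, $\tau_v^{K,\infty}\le\tau_v^{(N)}$ once
$K\supset B(v,N)$. This gives the first limit.

The vector $\rho=\tau^{K,0}$ satisfies $\rho\le\Phi(\rho)$ on all of $V$. So it is at most
$\tau^\fr$, and at most $\rho':=\tau^{K',0}$ for $K'\supset K$. Next let
$\sigma=\tau^{K,\rho'}$. Comparison gives $\sigma\ge\rho'$. Hence $\sigma\le\Phi(\sigma)$ on
$K'$, and comparison gives $\sigma=\rho'$. Letting $K'\uparrow V$ and using Lemma
\ref{lem:finite}(ii), we get $\tau^\wi=\tau^{K,\tau^\wi}$. In particular, $\tau^\wi$ is a fixed
point. Finally, a physical $\tau$ is a fixed point with $\tau=\tau^{K,\tau}\ge\tau^{K,0}$.
\end{proof}

\subsection{Convergence of physical solutions}\label{sec:conv}

\begin{lemma}\label{lem:limits}
Let $\tau^n$ be a physical solution or the free solution for $\omega_n$.
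\begin{enumerate}[label=(\roman*)]
\item If $\omega_n\to\omega$ locally in law, then $(\omega_n,\tau^n)$ is tight, and every limit
point $(\omega,\tau)$ satisfies $\tau^\wi\le\tau\le\tau^\fr$.
\item Suppose the $\omega_n$ are finite and converge to $\omega$ in probability in the local
weak sense. If, for uniformly chosen roots, every limit point in (i) has $\tau=\tau^\fr$, then
$(\omega_n,\tau^n)\to(\omega,\tau^\fr)$ in probability in the local weak sense.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Tightness holds because $[0,\infty]$ is compact. By Skorokhod's theorem, assume almost sure
convergence along a subsequence. For fixed $K$ and $N$,
\[
\tau^{K,0}(\omega_n)\le\tau^n\le\tau^{(N)}(\omega_n).
\]
The left side is lower semicontinuous. The right side converges to $\tau^{(N)}(\omega)$, by
Lemma \ref{lem:semi} and induction on $N$. Let $n\to\infty$, and then $K\uparrow V$ and
$N\to\infty$.

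(ii) The empirical laws $\mu_n$ of the rooted components of $(\omega_n,\tau^n)$ are tight, since
their means are. Let $\mu$ be a limit in law. Its $\omega$-marginal is almost surely
$\cL(\omega)$. Its mean is carried by $\{\tau=\tau^\fr(\omega)\}$, and hence so is $\mu$, almost
surely. Therefore $\mu=\cL(\omega,\tau^\fr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Proposition \ref{prop:fw} and Lemma \ref{lem:limits}, (i) implies (ii) and the two further
conclusions. Clearly (ii) implies (iii).

Assume (iii). Restrict $\omega$ to $B(o,n+1)$ and set $x_v=0$ outside $B(o,n)$. These finite
configurations converge locally to $\omega$, and their physical solutions $\tau^{B(o,n),0}$
converge to $\tau^\wi$. So $(G,\tau^\wi)$ and $(G,\tau^\fr)$ have the same law. In particular,
the average of $e^{-\tau_v}$ over $B(o,r)$ has the same mean for both. Since
$\tau^\wi\le\tau^\fr$, (i) follows.

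Now let $\omega$ be $\delta$-robust. Suppose $\tau^\wi\wedge t=\tau^\fr\wedge t$, as is the case
for $t=0$. Put $t'=t+\delta$ and $S=\{v:\tau_v^\wi\wedge t'<\tau_v^\fr\wedge t'\}$. Each
$v\in S$ is fragile at time $\tau^\wi_v\in[t,t')$. So if $S\neq\emptyset$, it has a finite
component $K$. The in-neighbors of $K$ outside $K$ are not in $S$. Causality and comparison then
give, on $K$,
\[
\tau^\wi\wedge t'=\tau^{K,\tau^\wi}\wedge t'=\tau^{K,\tau^\fr}\wedge t'\ge\tau^\fr\wedge t',
\]
which contradicts $K\subset S$. Thus $S=\emptyset$, and (i) follows by induction.
\end{proof}

\subsection{Weak feedback}\label{sec:weak}

We work in the setting of Theorem \ref{thm:weak}, conditionally on $(G,c)$. Let
$\chi(r)=\EE\sup_{[0,r]}Z_v$ for $r\ge0$, and $\chi(r)=0$ for $r<0$. Because there are no upward
jumps, $\chi$ is finite. It is subadditive on $[0,\infty)$ and $\chi(0+)=0$. Hence
\[
\kappa_\beta:=\int_0^\infty\beta e^{-\beta r}\chi(r)\dd r\longrightarrow0
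\qquad(\beta\to\infty).
\]
Put $q_{uv}=M(c_{uv}+\kappa_\beta)$, and fix $\beta$ so large that
$q:=\sup_v\sum_{u\in N^-(v)}q_{uv}<1$.

\begin{lemma}\label{lem:infl}
For deterministic $s\le s'$,
\[
\EE\big[e^{-\beta\Phi_v(s)}-e^{-\beta\Phi_v(s')}\big]\le
\sum_{u\in N^-(v)}q_{uv}\big(e^{-\beta s_u}-e^{-\beta s'_u}\big).
\]
\end{lemma}

\begin{proof}
By telescoping, assume that $s$ and $s'$ differ in one coordinate, with $s_u=a<b=s'_u$. Let
$L(r)=\sum_wc_{wv}\one_{\{s_w\le r\}}$ and $m(t)=\sup_{[0,t]}(L-Z_v)$. Define $L'$ and $m'$ in
the same way from $s'$. Then $\{\Phi_v(s)\le t\}=\{x_v\le m(t)\}$, so
\[
\PP(\Phi_v(s)\le t)-\PP(\Phi_v(s')\le t)\le M\,\EE[m(t)-m'(t)].
\]
The difference $m(t)-m'(t)$ vanishes for $t<a$ and is at most $c_{uv}$ for $a\le t<b$. Let
$t\ge b$. Since $L=L'$ outside $[a,b)$ and $L$ is non-decreasing,
\[
m(t)-m'(t)\le\Big(\sup_{[a,b]}(L-Z_v)-\sup_{[b,t]}(L-Z_v)\Big)^+
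\le\sup_{[a,t]}\big(Z_v(t)-Z_v\big)-\sup_{[b,t]}\big(Z_v(t)-Z_v\big).
\]
By time reversal, the right side has mean $\chi(t-a)-\chi(t-b)$. Thus, for all $t$,
\[
\EE[m(t)-m'(t)]\le c_{uv}\one_{[a,b)}(t)+\chi(t-a)-\chi(t-b).
\]
Integrate against $\beta e^{-\beta t}\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\textbf{Step 1: free equals wired.} Let $v\in I\subset K$ with $K$ finite. Let $b_I$ be $0$ off
$K$ and $\infty$ on $K\setminus I$, and put
\[
e(v,I)=\EE\big[\exp(-\beta\tau_v^{I,b_I})-\exp(-\beta\tau_v^{I,\infty})\big]\in[0,1].
\]
The systems on $I\setminus\{v\}$ are independent of $(x_v,Z_v)$. So Lemmas \ref{lem:finite}(iii)
and \ref{lem:infl} give, whenever $N^-(v)\subset K$,
\[
e(v,I)\le\sum_{u\in N^-(v)\cap I}q_{uv}\,e(u,I\setminus\{v\}).
\]
Hence $e(v,K)\le q^N$ if $K\supset B(v,N)$, and so $\tau^\wi=\tau^\fr$.

\textbf{Step 2: a delayed system.} Parts (i) and (iii) of Lemma \ref{lem:finite} use only
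monotonicity and causality. They therefore apply to $s\mapsto\Phi(s+\eta)$, for $\eta>0$. Let
$\sigma^{\eta,I}\ge\tau^{I,\infty}$ be the resulting solution on $I$ with boundary times
$\infty$, and put
$e_\eta(v,I)=\EE[\exp(-\beta\tau_v^{I,\infty})-\exp(-\beta\sigma_v^{\eta,I})]$. As in Step 1,
\[
e_\eta(v,I)\le\sum_{u\in N^-(v)\cap I}q_{uv}\big(e_\eta(u,I\setminus\{v\})+\beta\eta\big).
\]
Induction on $|I|$ gives $e_\eta\le\beta\eta q/(1-q)$. As $I\uparrow V$, $\sigma^{\eta,I}$
decreases to some $\sigma^\eta\ge\tau^\fr$, and the bound passes to the limit. Restrict $\eta$
to $\{1,\frac12,\frac13,\dots\}$. By Fatou's lemma,
\[
\ell_v:=\liminf_{\eta\to0}\frac{\sigma_v^\eta-\tau_v^\fr}{\eta}<\infty
\quad\text{almost surely on }\{\tau_v^\fr<\infty\}.
\]
By right-continuity of $Y_v$, we also have
$Y_v(\sigma_v^\eta)\le\sum_uc_{uv}\one_{\{\sigma^\eta_u+\eta\le\sigma_v^\eta\}}$ whenever
$\sigma_v^\eta<\infty$.

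\textbf{Step 3: the free solution is physical.} Let $t=\tau^\fr_v<\infty$. Take a sequence of
$\eta$ that attains $\ell_v$ and along which
$\mathcal N=\{u\in N^-(v):\sigma_u^\eta+\eta\le\sigma_v^\eta\}$ is constant. Then
$Y_v(t)\le\sum_{u\in\mathcal N}c_{uv}$. Each $u\in\mathcal N$ has either $\tau_u^\fr<t$, or
$\tau_u^\fr=t$ and $\ell_u\le\ell_v-1$. Induction on $\lfloor\ell_v\rfloor$ gives
$v\in D_t^{(\lfloor\ell_v\rfloor)}$. The inclusion $D_t^{(N)}\subset D_t$ holds for every
solution, so $\tau^\fr$ is physical.

The same induction shows that $\tau_v^{(N)}=t$ for large $N$, so this solution is the minimal
solution of \cite{GY}. Uniqueness follows from Step 1 and Proposition \ref{prop:fw}. Example
\ref{ex:layers} shows that the constant is optimal.
\end{proof}

\subsection{Physical and minimal solutions of the limit equation}\label{sec:limit}

From now on we work in the setting of Theorems \ref{thm:unique} and \ref{thm:cm}. We use the
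standard local limit of the configuration model, which is obtained by breadth-first exploration
from two uniform vertices (see \cite[Chapters 4 and 9]{vdH}). A sequence with type law $\PP$
converges in probability in the local weak sense to the following tree, with i.i.d.\ noises.
The root has type law $\PP$. Each unused in-stub is joined to an out-stub of a new vertex with
type law $\hP$. Each unused out-stub is joined to a uniform in-stub of a new vertex whose type
law is biased by $d^-$.

Let $F$ be the distribution function of $\tau^\fr$ at an in-neighbor of the root. The free
default time of a vertex depends only on that vertex and its ancestors, and distinct
in-neighbors have i.i.d.\ trees of ancestors. On the other hand, $\tau[H]$ is the default time
of a bank whose losses arrive at the i.i.d.\ times
\[
s_i=\inf\{t\ge0:H(t)\ge U_i\},
\]
which have distribution function $H$. Hence $F=\Psi[F]$, and $\tau_o^\fr$ has the law of
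$\tau[F]$ under $\PP$. In the same way, $\tau^{(N)}$ at an in-neighbor has distribution function
$\Psi^N[0]$. Since $\Psi$ is monotone and causal,
\begin{equation}\label{eq:min}
\Psi[H]\le H\ \text{ on }[0,T]\quad\Longrightarrow\quad F\le H\ \text{ on }[0,T).
\end{equation}
In particular, $F$ is the minimal solution. We record two further facts. First,
\begin{equation}\label{eq:down}
H_k\downarrow H\text{ pointwise}\quad\Longrightarrow\quad
H\in\cH,\quad\tau[H_k]\uparrow\tau[H],\quad\Psi[H_k]\downarrow\Psi[H].
\end{equation}
Indeed, the loss times increase to those of $H$, and Lemma \ref{lem:semi} applies. Second,
\begin{equation}\label{eq:below1}
F(0)<1\quad\Longrightarrow\quad F(T)<1\ \text{ for all }T.
\end{equation}
To see this, choose $t_1\in(0,T)$ with $F(t_1)<1$, and note that $\hP(x>0)>0$. With positive
probability no loss arrives by time $t_1$, while $x+Z$ is positive on $[0,t_1]$ and exceeds
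$\sum_ic_i$ on $[t_1,T]$. This uses the support property stated in Appendix \ref{app}.

Now reset the capital to $0$ independently with probability $\eps\in(0,1)$. This changes $\Psi$
to $\Psi_\eps=\eps+(1-\eps)\Psi$. Let $F_\eps$ be its minimal fixed point. By \eqref{eq:min},
$F_\eps$ decreases as $\eps\downarrow0$. By \eqref{eq:down}, its limit $\overline F$ solves
\eqref{eq:MV}. By \eqref{eq:below1} for the modified type law, either $F_\eps\equiv1$ or
\begin{equation}\label{eq:strict}
F_\eps-\Psi[F_\eps]\ge\eps(1-F_\eps(T))>0\quad\text{on }[0,T],\ \text{ for every }T.
\end{equation}

\begin{lemma}[Barriers]\label{lem:barrier}
Let $\widetilde F$ be a physical solution and let $H\in\cH$. If $\widetilde F\le H$ on $[0,r)$
and $\Psi[H]<H$ on $[r,T]$, then $\widetilde F\le H$ on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that $t=\inf\{t':\widetilde F(t')>H(t')\}$ lies in $[r,T]$. Choose $z$ with
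$\Psi[H](t)<z<H(t)$. Since $\widetilde F\le H$ on $[0,t)$, the probability in Definition
\ref{def:phys} is at most $\Psi[H](t)<z$. So $\widetilde F(t)\le z<H(t)$. By right-continuity,
$\widetilde F<H$ on a right neighborhood of $t$, which contradicts the choice of $t$.
\end{proof}

\begin{proposition}\label{prop:extreme}
Both $F$ and $\overline F$ are physical, and every physical solution lies between them.
\end{proposition}

\begin{proof}
Suppose the premise of Definition \ref{def:phys} holds for $\overline F$ at $(t,z)$. Then
$\Psi[\overline F\wedge z](t)<z$. By \eqref{eq:down} and right-continuity, there are $\eps>0$
and $T>t$ with $\Psi_\eps[F_\eps\wedge z](T)<z$. Also $\Psi_\eps[F_\eps\wedge z]\le F_\eps$.
Thus $\Psi_\eps[F_\eps\wedge z]\le F_\eps\wedge z$ on $[0,T]$, and \eqref{eq:min} for
$\Psi_\eps$ gives $\overline F(t)\le F_\eps(t)\le z$. The same argument with $\eps=0$ applies to
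$F$. A physical solution is at least $F$ by minimality. It is at most $F_\eps$ by
\eqref{eq:strict} and Lemma \ref{lem:barrier} with $r=0$.
\end{proof}

\subsection{Skipping time and uniqueness}\label{sec:skip}

The next proposition is the central step.

\begin{proposition}\label{prop:skip}
Suppose $F(0)<1$. Assume either that $r_0>0$ and $\hE d^-<\infty$, or that $r_0=0$ and condition
(a) of Theorem \ref{thm:unique} holds. Then, for all $T>r_0$ and $\eta\in(0,1)$, there is
$H\in\cH$ with
\[
H=F\ \text{ on }[0,r_0),\qquad H\le F(\cdot+\eta),\qquad\Psi[H]<H\ \text{ on }[r_0,T].
\]
\end{proposition}

\begin{proof}
If $r_0>0$ we condition on the type, and if $r_0=0$ we condition on $(d^+,d^-,c)$. Let $\rho$ be
the conditional law of $x$, restricted to $(0,\infty)$.

\textbf{Step 1: deleting a stretch of noise.} Consider two families of operators on measures on
$(0,\infty)$. The operator $Q_u$ runs $Z$ for time $u$, with killing on entry to $(-\infty,0]$.
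The operator $S_c$ shifts by $-c$ and discards the mass that leaves $(0,\infty)$. Both are
positive and do not increase mass. Call a finite product of them a \emph{word}. For $c\ge0$,
\[
Q_\Delta S_c\le S_cQ_\Delta .
\]
Indeed, both sides move a point $y$ to $y-c+Z(\Delta)$ and require the endpoint to be positive.
The left side also requires $y+Z>c$ on $[0,\Delta]$, and the right side only $y+Z>0$. Hence
$Q_\Delta W\le WQ_\Delta$ for every word $W$.

With $C$ from Lemma \ref{lem:levy}, put $A=C(d^-+1)/r_0$ if $r_0>0$, and $A=C\|f\|_{W^{2,1}}$ if
$r_0=0$. In both cases $\hE A<\infty$. We claim that, for words $W,W'$ and $\Delta\le1$,
\begin{equation}\label{eq:delete}
\|W'Q_\Delta W\rho\|\le\|W'W\rho\|+A\Delta .
\end{equation}
When $r_0>0$, we require here that $W=W_2Q_uW_1$ with $u=r_0/(d^-+1)$. In that case
$Q_\Delta W\rho\le W_2Q_{u+\Delta}W_1\rho$, and Lemma \ref{lem:levy}(i) gives the claim. When
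$r_0=0$, we have $Q_\Delta W\rho\le WQ_\Delta\rho\le W\rho+W(Q_\Delta\rho-\rho)^+$, and Lemma
\ref{lem:levy}(ii) gives the claim.

\textbf{Step 2: the barrier.} Let $\zeta=\inf\{t\ge0:x+Z(t)\le0\}$. Let $a$ be the largest
number in $[0,1]$ such that the conditional probability of $\{t<\zeta\le t+\Delta\}$ is at least
$a\Delta$ for all $t\in[r_0,T]$ and $\Delta\le1$. By Lemma \ref{lem:levy}(iii),
$\hP(a>0)>0$. Together with \eqref{eq:below1}, this gives
\[
2\bar a:=\hE\big[a\,(1-F(T+1))^{d^-}\big]>0 .
\]
By dominated convergence, choose $\gamma>0$ with $\hE[A\min(1,\gamma d^-)]\le\bar a$. Since $F$
is non-decreasing and right-continuous, there are times $r_0<r_1<\dots<r_m=T+1$ with
\[
F(r_{k+1}-)-F(r_k)\le\gamma\qquad(0\le k<m).
\]
The jumps of $F$ at the times $r_k$ may be large. Choose positive numbers
$\Delta_0,\dots,\Delta_{m-1}$ successively so that
\begin{equation}\label{eq:growth}
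\hE[A]\sum_{j<k}\Delta_j<\bar a\,\Delta_k\qquad(0\le k<m).
\end{equation}
Multiply them by a common small factor, so that also $r_k+\Delta_k<r_{k+1}$ and
$\sum_k\Delta_k<\eta$. Let $\theta$ be the increasing, length-preserving bijection from
$[0,\infty)$ onto $[0,\infty)\setminus\bigcup_k[r_k,r_k+\Delta_k)$, and set
\[
H=F\circ\theta .
\]
Then $H\in\cH$, and $H$ has the first two required properties.

\textbf{Step 3: strictness.} Fix $t\in[r_0,T]$, and let $k$ be such that
$\theta(t)\in[r_k+\Delta_k,r_{k+1})$. Condition also on the $U_i$. Let $p$ and $p'$ be the
conditional probabilities of $\{\tau[F]>\theta(t)\}$ and $\{\tau[H]>t\}$. Since $F=\Psi[F]$,
\[
\Psi[H](t)-H(t)=\hE[p-p'].
\]

In the system driven by $F$, postpone each loss that falls in an interval
$(r_j,r_j+\Delta_j)$ to the time $r_j+\Delta_j$. This can only increase the survival
probability. In the system driven by $H$, the same losses occur in the same order, but these
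intervals are collapsed to points. Therefore
\[
p\le\|W_{k+1}Q_{\Delta_k}W_k\cdots W_1Q_{\Delta_0}W_0\rho\|,\qquad
p'=\|W_{k+1}W_k\cdots W_0\rho\| .
\]
Here $W_0$ describes the noise and the losses on $[0,r_0]$. The word $W_{j+1}$ describes the
noise on $[r_j+\Delta_j,\,r_{j+1}\wedge\theta(t)]$ and the losses originally in
$(r_j,\,r_{j+1}\wedge\theta(t)]$. There are at most $d^-$ losses. So if $r_0>0$, the word $W_0$
contains a factor $Q_u$ with $u=r_0/(d^-+1)$, as \eqref{eq:delete} requires.

We now bound $p-p'$ in three ways.
\begin{itemize}
\item By \eqref{eq:delete}, we can always delete the factors $Q_{\Delta_j}$ one at a time, at a
cost of $A\Delta_j$ each.
\item Let $E$ be the event that some $U_i$, $i\le d^-$, lies in $(F(r_k),F(r_{k+1}-)]$. Off $E$,
the word $W_{k+1}$ contains no loss and so commutes with $Q_{\Delta_k}$. Deleting $Q_{\Delta_k}$
then costs nothing.
\item Let $E'$ be the event that $U_i>F(T+1)$ for all $i\le d^-$. On $E'$ there are no losses at
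all, so $p'-p$ is the conditional probability of $\{t<\zeta\le\theta(t)\}$. This is at least
$a\Delta_k$, because $\theta(t)\ge t+\Delta_k$.
\end{itemize}
Together these give
\[
p-p'\le A\sum_{j<k}\Delta_j+A\Delta_k\one_E-a\Delta_k\one_{E'} .
\]
Given the type, $E$ has probability at most $\min(1,\gamma d^-)$ and $E'$ has probability
$(1-F(T+1))^{d^-}$. By \eqref{eq:growth},
\[
\hE[p-p']\le\hE[A]\sum_{j<k}\Delta_j+\bar a\Delta_k-2\bar a\Delta_k<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Proposition \ref{prop:extreme}, $F$ is physical. Let $\widetilde F\ge F$ be any physical
solution. We may assume $F(0)<1$, since otherwise $\widetilde F=F\equiv1$.

\textbf{Step 1: conditions (a) and (c).} Under (a), take $r_0=0$. Under (c), take $r_0>0$ with
$\widetilde F=F$ on $[0,r_0)$. Proposition \ref{prop:skip} and Lemma \ref{lem:barrier} give
$\widetilde F\le F(\cdot+\eta)$ on $[0,T]$, for all $\eta$ and $T$. By right-continuity,
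$\widetilde F=F$. It remains to show that (b) implies (c).

\textbf{Step 2: under (b), $F(0)=z_*$.} Let $J_i$ be $J$ without its $i$-th term. Russo's
formula and dominated convergence give
\[
g'(z)=\hE\sum_{i\le d^-}\one_{\{J_i(z)<x\le J_i(z)+c_i\}} .
\]
If $z_*<1$, then $g(z)<z$ just above $z_*$. As $F$ is physical, $F(0)\le z_*$ in all cases. Also
$F(0)=g(F(0))$.

Since $g(0)\ge0$ and $g(1)\le1$, the point $z_*$ is the smallest fixed point of $g$, unless
$g(0)=0$ and $g'(0)>1$. In that case it is the smallest positive fixed point, and we must
exclude $F(0)=0$. Suppose $F(0)=0$. For $t>0$ we have $F(t)>0$. Counting only banks with exactly
one loss by time $t$,
\[
F(t)\ge F(t)\,\hE\sum_{i\le d^-}(1-F(t))^{d^--1}\one_{\{x+Z(t)\le c_i\}} .
\]
Divide by $F(t)$ and let $t\downarrow0$. By Fatou's lemma and the absence of ties,
$1\ge\hE\,\#\{i:x<c_i\}=g'(0)$, a contradiction.

\textbf{Step 3: a barrier near time $0$.} Let $t,\eta$ be small, so that $F(t)+\eta<1$. Replace
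loss times after $t$ by $\infty$, which does not affect default by time $t$. Passing from $F$ to
$F+\eta$ then adds $\eta(\delta_0-\delta_\infty)$ to the law of each loss time. Changing these
laws one at a time gives
\[
\Psi[F+\eta](t)-F(t)=\eta\,\hE\sum_{i\le d^-}\one_{P_i}.
\]
Here $P_i$ is the event that the bank defaults by time $t$ when $s_i=0$ but not when
$s_i=\infty$. The other times $s_j$ are generated from $F+\eta$ for $j<i$ and from $F$ for
$j>i$. Unless some $U_j$, $j\le d^-$, lies in $(z_*,F(t)+\eta]$, the event $P_i$ implies
\[
J_i(z_*)<x\le J_i(z_*)+c_i-\inf_{[0,t]}Z .
\]
By dominated convergence, $\limsup\hE\sum_i\one_{P_i}\le g'(z_*)<1$ as $(t,\eta)\to0$. So there
is $r_0>0$ such that $H=(F+\eta)\wedge1$ satisfies $\Psi[H]<H$ on $[0,r_0]$ for all small
$\eta$. Lemma \ref{lem:barrier} gives $\widetilde F=F$ on $[0,r_0]$, which is (c).
\end{proof}

\subsection{Convergence of empirical measures}\label{sec:cm}

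\begin{proof}[Proof of Theorem \ref{thm:cm}]
Assume (i), so that $\overline F=F$. By passing to subsequences and conditioning, we may take
the types to be deterministic. Since $m_n/n\to\lambda$, the out-degrees are uniformly
integrable, and in particular $\max_vd_v^+=o(n)$. Fix $\eps$ and $T$, and put $H=F_\eps$.

\textbf{Step 1: exploration.} Give the in-stubs i.i.d.\ uniform labels $U_{v,i}$. Run the
chronological construction of Section \ref{sec:fw} on the whole graph, and reveal the matching
as it proceeds. When $v_j$ is selected, match its out-stubs successively to the unused in-stubs
with the smallest labels. The choice of $v_j$ depends only on the noises and the edges already
revealed. Given these, the next in-stub is uniform among the unused ones. So the matching is
uniform and independent of the noises, as required.

Let $\tau_v[H]$ be computed from the type, noise and labels of bank $v$. These variables are
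independent across $v$.

\textbf{Step 2: a law of large numbers.} We claim that, with probability tending to one,
\begin{equation}\label{eq:count}
\sum_vd_v^+\one_{\{\tau_v[H]\le t\}}\le\#\{(v,i):U_{v,i}\le H(t)\}\qquad\text{for all }t\le T.
\end{equation}
This is trivial if $H\equiv1$, so assume \eqref{eq:strict}. By the Glivenko--Cantelli theorem,
the right side divided by $m_n$ converges to $H(t)$ uniformly in $t$.

Let $\Psi_n(t)$ be the left side divided by $m_n$. For fixed labels and noise, each of the
conditions
\[
\inf_{r\in[0,t]}\big(x+Z(r)-J(H(r))\big)\le0,\qquad
\inf_{r\in[0,t)}\big(x+Z(r)-J(H(r))\big)\le0
\]
defines a closed set of types. The first is the event $\{\tau[H]\le t\}$. For $t>0$, the second
contains $\{\tau[H]<t\}$ and differs from it by a null set, because $Z(t-)$ has a density. The
portmanteau theorem and uniform integrability give
\[
\limsup_n\EE\Psi_n(t)\le\Psi[H](t),\qquad\limsup_n\EE\Psi_n(t-)\le\Psi[H](t-).
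\]
The variances are at most $\max_vd_v^+/m_n\to0$. Apply this on a finite grid such that $\Psi[H]$
increases little on each open interval between grid points. We obtain
$\sup_{[0,T]}(\Psi_n-\Psi[H])^+\to0$ in probability. Together with \eqref{eq:strict}, this
proves \eqref{eq:count}.

\textbf{Step 3: comparison.} On the event \eqref{eq:count}, we show by induction that
$\tau_{v_j}[H]\le t_j$ whenever $t_j\le T$. Let $l<j$. By the induction hypothesis, the number
of in-stubs used in the first $l$ steps is at most the left side of \eqref{eq:count} at time
$t_l$. So all of them have labels at most $H(t_l)\le H(t_j)$. The loss that $v_1,\dots,v_{j-1}$
inflict on $v_j$ is therefore at most $J_{v_j}(H(t_j))$, where $J_v$ is the function $J$ of bank
$v$. This loss makes $v_j$ default at time $t_j$, so $\tau_{v_j}[H]\le t_j$.

Consequently $e^{-\tau_v^n}\le e^{-\tau_v[H]}+e^{-T}$ for all $v$. Average over $v$, and use the
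lower semicontinuity of $\tau[H]$ in the type. Letting $T\to\infty$ and then $\eps\downarrow0$,
we get from \eqref{eq:down}
\begin{equation}\label{eq:upper}
\limsup_n\EE\Big[\frac1n\sum_ve^{-\tau_v^n}\Big]\le\EE e^{-\tau[\overline F]}=\EE e^{-\tau_o^\fr}.
\end{equation}

\textbf{Step 4: identification of the limit.} Let $(\omega,\tau)$ be a limit point for uniformly
chosen roots. Lemma \ref{lem:limits}(i) gives $\tau\le\tau^\fr$, and then \eqref{eq:upper}
forces $\tau_o=\tau_o^\fr$ almost surely. The limit is unimodular, so a property that holds
almost surely at the root holds almost surely at every vertex \cite[Lemma 2.3]{AL}. Hence
$\tau=\tau^\fr$, and Lemma \ref{lem:limits}(ii) gives (ii).

\textbf{Step 5: the converse.} If (i) fails, then $\overline F\ne F$ by Proposition
\ref{prop:extreme}. Take any sequence with type law $\PP$, for example i.i.d.\ types with one
bank adjusted to balance the stubs. Reset each capital to $0$ independently with probability
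$\eps$. Lemma \ref{lem:limits}(i), applied to the modified sequence, gives
\[
\liminf_n\EE\Big[\frac1{m_n}\sum_vd_v^+e^{-\tau_v^n}\Big]\ge\int_0^\infty e^{-t}F_\eps(t)\dd t
\ge\int_0^\infty e^{-t}\overline F(t)\dd t .
\]
If $\eps=\eps_n\to0$ slowly enough, the last lower bound persists, and the sequence has type law
$\PP$. Under (ii), uniform integrability would make the expectation converge to
$\int_0^\infty e^{-t}F(t)\dd t$, which is strictly smaller. So (ii) fails.
\end{proof}

\subsection{Systems on regular trees}\label{sec:ex}

In the following examples $d^+=d^-=k$, all exposures equal $1$, and $Z$ is a standard Brownian
motion. The limiting tree is $\mathbb T_{k,k}$, and $\hP=\PP$.

\begin{example}[The limit depends on the sequence]\label{ex:layers}
Let $k\ge3$ and let $x$ be uniform on $[2,k]$. Then $g(0)=g'(0)=0$, so condition (b) holds and
$F(0)=0$. Thus $\tau_o^\fr>0$ almost surely. On the other hand, a bank defaults once all its
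debtors have, so $\tau^\wi\equiv0$. The left side of \eqref{eq:weak} equals $k/(k-2)$, which
tends to $1$. This proves the last assertion of Theorem \ref{thm:weak}.

Both solutions are limits of empirical measures. By Theorem \ref{thm:cm}, the configuration
model converges to the free one. Now take $n$ layers of $n$ banks, and join each layer to the
next by an independent uniform matching of $k$ stubs per bank. Give the first layer zero
capital, and the other banks i.i.d.\ capital as above. This sequence has the same local weak
limit, but every bank defaults at time $0$.
\end{example}

\begin{example}[A systemic event at a positive time]\label{ex:jump}
Let $x=2$ and $k\ge7$. Again (b) holds and $F(0)=0$. Suppose that $F$ is continuous, and write
$\tau=\tau[F]$. The loss times $s_i$ are then distinct, so the capital at time $t\wedge\tau$ is
at least $-1$. Optional stopping gives $k\,\PP(s_1\le\tau)\le3$. Let $\tau'\ge\tau$ be the
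default time when the loss at $s_1$ is omitted. It is independent of $s_1$, and $F(\tau)$ is
uniform, so
\[
\PP(s_1\le\tau)=\PP(s_1\le\tau')=\EE F(\tau')\ge\EE F(\tau)=\tfrac12 .
\]
This contradicts $k\ge7$. Hence $F$ jumps at some $t_*>0$, and Theorem \ref{thm:cm} gives
convergence through the jump. Almost surely no $Z_v(t_*)$ is an integer, so
$D_{t_*}^{(N)}=D_{t_*-}$ for all $N$. The limit is therefore not physical in the sense of
\cite{GY}, although $F$ is physical in the sense of Definition \ref{def:phys}.
\end{example}

\begin{example}[A condition at time zero is needed]\label{ex:critical}
Let $k=1$ and $x=1$. Then $g(z)=z$, and the constant $1$ is a physical solution of
\eqref{eq:MV}. For $H(t)=t\wedge1$ and $t\le1$, Brownian scaling gives
\[
\Psi[H](t)\le\PP\Big(\inf_{[0,t]}Z\le-1\Big)+t\int_0^1\PP\Big(\inf_{[u,1]}Z\le0\Big)\dd u .
\]
The first term is $o(t)$ and the integral is less than $1$. So $\Psi[H]\le H$ near $0$, and
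$F(0)=0$ by \eqref{eq:min}. Both statements of Theorem \ref{thm:cm} therefore fail.
\end{example}

\section{Concluding Discussion}

On a general graph, the local limit determines the dynamics exactly when the free and wired
solutions agree. On the directed configuration model with $\EE[d^+d^-]<\infty$, the only
possible obstruction lies at time $0$, however strong the contagion becomes later.

Several questions remain open. We have not characterized existence or uniqueness of physical
solutions of \eqref{eq:model} on graphs where $\tau^\wi\ne\tau^\fr$. Proposition \ref{prop:skip}
uses that the noise is idiosyncratic and time-homogeneous, so it does not cover common noise. It
also uses that a bank rarely suffers a loss while $F$ increases by a small amount. This is false
in the mean-field model, so our argument does not address the stability conjecture of
\cite{CRS}.

\appendix
\section{Auxiliary Technical Results}\label{app}

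Let $Z$ be a L\'evy process with no upward jumps, Brownian coefficient $\sigma>0$ and L\'evy
measure $\Pi$. It has the following \emph{support property}: on a bounded interval, it stays
with positive probability in any uniform neighborhood of any continuous path started at $0$.
Indeed, with positive probability there are no jumps above a small cutoff, the compensated small
jumps stay small by Doob's inequality, and the Brownian part follows the required path.

\begin{lemma}\label{lem:levy}
Fix $T>0$. There is $C<\infty$ such that the following hold for all $\Delta\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item $\|Q_{u+\Delta}\rho-Q_u\rho\|\le C\Delta/u$ for $u\in(0,T]$ and every sub-probability
measure $\rho$.
\item $\|(Q_\Delta f-f)^+\|\le C\Delta\|f\|_{W^{2,1}(0,\infty)}$ for every density $f$.
\item Suppose that $x>0$ is fixed and $r_0>0$, or that $x$ has a density with
$\liminf_{y\downarrow0}f(y)/y>0$ and $r_0=0$. Then there is $a>0$, independent of $\Delta$, such
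that $\zeta=\inf\{t\ge0:x+Z(t)\le0\}$ satisfies $\PP(t<\zeta\le t+\Delta)\ge a\Delta$ for all
$t\in[r_0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_u=\cL(Z(u))$. By Taylor's formula, the generator of a L\'evy process maps
$W^{2,1}(\RR)$ boundedly into $L^1$. Hence
\begin{equation}\label{eq:gen}
\|p_\Delta*h-h\|\le C\Delta\big(\|h\|+\|h'\|+\|h''\|\big).
\end{equation}
By mollification, this remains true when $h''$ is a finite measure. For (ii), take
$h(y)=f(|y|)$. Then $h''=f''(|\cdot|)+2f'(0)\delta_0$ and $|f'(0)|\le\|f''\|$. Since
$Q_\Delta f\le p_\Delta*h$ on $(0,\infty)$, (ii) follows.

For (i), note that $p_u$ is a Gaussian law of variance $\sigma^2u$ convolved with a probability
measure. So \eqref{eq:gen} gives $\|p_{u+\Delta}-p_u\|\le C\Delta/u$ for $u\le T$. Put
\[
\mu_u=\cL\Big(\inf_{[0,u]}Z,\ Z(u)\Big),\qquad\nu_u=\cL\big(Z(u)\wedge0,\ Z(u)\big).
\]
We use the stick-breaking representation of the convex minorant of a L\'evy process with
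continuous distributions \cite[Theorem 1]{PU}. It states the following. Let $(l_j)$ be a uniform
stick-breaking of $[0,u]$, and given $(l_j)$ let $y_j\sim p_{l_j}$ be independent. Then
$\sum_j(y_j\wedge0,y_j)$ has law $\mu_u$. Conditioning on $l_1$ gives
\[
u\mu_u=\int_0^u\nu_l*\mu_{u-l}\dd l .
\]
Subtracting this identity at $u$ from the one at $u+\Delta$, we get
\begin{align*}
u(\mu_{u+\Delta}-\mu_u)={}&\int_0^{u/2}\nu_l*(\mu_{u-l+\Delta}-\mu_{u-l})\dd l
+\int_{u/2}^u(\nu_{l+\Delta}-\nu_l)*\mu_{u-l}\dd l\\
&+\int_{u/2}^{u/2+\Delta}\nu_l*\mu_{u+\Delta-l}\dd l-\Delta\mu_{u+\Delta}.
\end{align*}
So $R=\sup_{0<u\le T}u\|\mu_{u+\Delta}-\mu_u\|$, which is at most $2T$, satisfies
\[
R\le R\log2+C\Delta\log2+2\Delta .
\]
Since $\log2<1$, we have $R\le C'\Delta$. Finally, $Q_u\delta_y$ is the image of $\mu_u$,
restricted to $\{(i,e):y+i>0\}$, under the map $(i,e)\mapsto y+e$. This proves (i).

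For (iii), suppose first that $\Pi=0$, and let $b$ be the drift. Given $x$, the time $\zeta$ has
density
\[
\frac{x}{\sigma\sqrt{2\pi t^3}}\exp\Big(-\frac{(x+bt)^2}{2\sigma^2t}\Big).
\]
In the first case this is bounded below on $[r_0,T+1]$. In the second case, integrate it against
$f(x)\ge\eps x$ over $0<x<\eps\sqrt t$, for a small $\eps>0$. This gives a positive lower bound
on $(0,T+1]$.

If $\Pi\ne0$, choose $y>0$ with $\Pi((-\infty,-y])>0$. The compensation formula gives
\[
\PP(t<\zeta\le t+\Delta)\ge\Pi((-\infty,-y])\int_t^{t+\Delta}\PP\big(\zeta>u,\ x+Z(u)<y\big)\dd u .
\]
In both cases, by the support property, there is a positive probability that $x+Z$ stays
positive on $[0,T+1]$ and below $y$ on $[r_0,T+1]$. This bounds the integrand from below.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks.
\emph{Electron. J. Probab.} 12, 2007.
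\bibitem{ACMS} H. Amini, Z. Cao, A. Minca and A. Sulem. Ruin probabilities for risk processes in
stochastic networks. arXiv:2302.06668.
\bibitem{ACM} H. Amini, R. Cont and A. Minca. Resilience to contagion in financial networks.
\emph{Math. Finance} 26, 2016.
\bibitem{CRS} C. Cuchiero, S. Rigger and S. Svaluto-Ferro. Propagation of minimality in the
supercooled Stefan problem. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a
singular mean-field self-excitation. Application to neuronal networks.
\emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled
Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3, 2022.
\bibitem{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{GY} Y. Guo and Q. Yan. Particle systems with local interactions via hitting times and
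cascades on graphs. arXiv:2505.18448.
\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark. A McKean--Vlasov equation with positive
feedback and blow-ups. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge
University Press, 2024.
\bibitem{JL} S. Janson and M. Luczak. A simple solution to the $k$-core problem.
\emph{Random Structures Algorithms} 30, 2007.
\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu. Local weak convergence for sparse networks of
interacting processes. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem{LS} S. Ledger and A. S{\o}jmark. Uniqueness for contagious McKean--Vlasov systems in
the weak feedback regime. \emph{Bull. Lond. Math. Soc.} 52, 2020.
\bibitem{Mu} S. Mu\~noz. Free boundary regularity and well-posedness of physical solutions to
the supercooled Stefan problem. arXiv:2506.18741.
\bibitem{PU} J. Pitman and G. Uribe Bravo. The convex minorant of a L\'evy process.
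\emph{Ann. Probab.} 40, 1636--1674, 2012.
\bibitem{QS} Quantitative stability of physical solutions to the supercooled Stefan problem with
blow-ups. Preprint, arXiv:2612.35416.
\bibitem{We} D. Weitz. Counting independent sets up to the tree threshold.
\emph{Proc. 38th ACM STOC}, 2006.
\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\end{thebibliography}
\end{document}
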